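\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}

\title{Tower correlations and rigid weak mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Adams' theorem that every rigidity sequence of an ergodic transformation is also a rigidity sequence of a weak mixing transformation. Correlation sequences of Rokhlin towers are averaged, the averages are multiplied, and the product serves as the covariance of a Gaussian process. The proof needs no spectral theory, no category argument and no division into cases.
\end{abstract}

\section{Introduction}
Let $(X,\mathbb{B},\mu)$ be a nonatomic Lebesgue probability space. A typical invertible measure preserving transformation of $X$ is weak mixing, and yet it returns close to the identity along some sequence of times (see \cite{BdJLR}). One may ask whether weak mixing restricts these times more than ergodicity does. Adams \cite{Ada15} proved that it does not. Our purpose is to give a simpler proof of his result.

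\begin{theorem}[Adams]\label{main0}
If an ergodic measure preserving transformation $R$ of a nonatomic Lebesgue probability space is rigid on $\rho_k$, then some invertible weak mixing transformation $T$ of such a space is rigid on $\rho_k$.
\end{theorem}

The absence of atoms is the standing convention of \cite{Ada15}, where the space is $[0,1)$. It excludes examples such as the exchange of two points with $\rho_k=2k$. Ergodicity of $R$ means that $\mu(RU\triangle U)=0$ only when $\mu(U)$ is $0$ or $1$. It enters our proof once, to supply tall towers. These need not fill most of the space, so the opening step in the usual proof of the Kakutani--Rokhlin lemma is enough.

\begin{lemma}\label{tower}
For each $H\in\N$ there is a set $B$ of positive measure such that $B,RB,\ldots,R^{H-1}B$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Take $C$ with $0<\mu(C)<1/H$, and put $U=\bigcup_{j=0}^{H-1}R^jC$ and $B=U\setminus RU$. Since $0<\mu(U)<1$, ergodicity gives $2\mu(B)=\mu(RU\triangle U)>0$. Also $B\subset C$. Hence for $1\le j\le H$ the set $R^jB$ lies in $RU$, and so it misses $B$.
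\end{proof}

The idea of the proof is as follows. The lower part of a tall tower is a small set which moves slowly. Its correlation sequence has small mean, and it is close to $1$ at $\rho_k$ both for small $k$ (by slowness) and for large $k$ (by rigidity). Towers of very different heights fail at disjoint sets of indices $k$, so an average over several towers is close to $1$ at every $\rho_k$. An infinite product of such averages has mean zero and still tends to $1$ along $\rho_k$.

We recall the definitions. A transformation $T$ preserving a probability measure $\nu$ is \emph{weak mixing} if
$$
\frac1N\sum_{n=0}^{N-1}|\nu(T^{-n}A\cap A')-\nu(A)\nu(A')|\longrightarrow 0
$$
for all measurable $A,A'$. It is \emph{rigid} on a sequence of integers $\rho_k\to\infty$ if $\nu(T^{-\rho_k}A\triangle A)\to0$ for all measurable $A$. In that case the isometry $f\mapsto f\circ T$ of $L^2(\nu)$ has dense range, so on a Lebesgue space $T$ is invertible modulo null sets. We therefore take $R$ to be invertible throughout.

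Several proofs of Theorem \ref{main0} are known. Adams multiplexes $R$ with Chacon's transformation through an infinite chain of isomorphisms. The later proofs use a criterion from \cite{BdJLR} and \cite{EG11}: by the Gaussian construction, it suffices to find a continuous probability measure on the circle whose Fourier coefficients tend to $1$ along $\rho_k$. Fayad and Thouvenot \cite{FT14} treat the essential case of discrete spectrum. They split atoms one at a time in a double induction, and keep the atoms in a Cantor pattern so that the limit measure is continuous. Their method was extended by Badea and Grivaux \cite{BG20}, and to countable abelian groups by Ackelsberg \cite{Ack22}. Badea, Grivaux and Matheron \cite{BGM21} instead use spectral information to show that the measures with the required Fourier behavior are dense, and then find a continuous one by a Baire category argument.

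We borrow three ideas from this literature. The Gaussian step is classical \cite{CFS82}, and we include its proof. The averaging in Lemma \ref{average} is an explicit instance of Mazur's theorem in $c_0$, which was applied to rigidity sequences in \cite{BGM21}; errors are also spread out in this way in \cite{FT14}. Infinite products occur as convolutions in \cite{EG11}, and as tensor products in \cite{BG17}, where factors of small mean are used to force weak mixing. The simplification here comes from applying these devices directly to correlations of towers. Such correlations are available for every $R$, whatever its spectrum. They take values in $[0,1]$, so their product converges automatically and lies below each factor. This one inequality replaces the Cantor construction and the category argument, and no measure on the circle is needed.

\section{Correlation Constructions}
Fix $R$ and $\rho_k$ as in Theorem \ref{main0}. Let $\cP$ be the set of even functions $\varphi:\Z\to[0,1]$ with $\varphi(0)=1$ such that the matrix $(\varphi(j-l))_{j,l\in F}$ is positive semidefinite for every finite $F\subset\Z$. The set $\cP$ is closed under averages and pointwise limits. It is also closed under products, by Schur's theorem that an entrywise product of positive semidefinite matrices is positive semidefinite. For a bounded sequence $a(n)\ge0$, write
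$$
M(a)=\limsup_{N\to\infty}\frac1N\sum_{n=0}^{N-1}a(n).
$$
This upper mean is monotone, sublinear and invariant under translation.

\subsection{A Single Tower}
\begin{lemma}\label{single}
For all $q,h\in\N$ there is $c\in\cP$ such that
$$
M(c)\le\frac1q,\qquad \lim_{k\to\infty}c(\rho_k)=1,\qquad c(n)\ge1-\frac{|n|}{h}\ \text{ for all }n\in\Z.
$$
\end{lemma}
\begin{proof}
Let $B$ be the base of a tower of height $qh$ from Lemma \ref{tower}, and set
$$
A=\bigcup_{j=0}^{h-1}R^jB,\qquad c(n)=\frac{\mu(R^nA\cap A)}{\mu(A)}.
$$
Then $c\in\cP$, because $\mu(A)c(j-l)$ is the inner product of the indicators of $R^jA$ and $R^lA$. Rigidity of $R$ gives $c(\rho_k)\to1$. For $|n|<h$, the set $R^nA\cap A$ contains $h-|n|$ of the $h$ levels of $A$, which gives the lower bound. Finally, $A,R^hA,\ldots,R^{(q-1)h}A$ are disjoint, so $\sum_{j=0}^{q-1}c(n+jh)\le1$ for every $n$. Thus the sum of $c$ over any $qh$ consecutive integers is at most $h$, and $M(c)\le1/q$.
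\end{proof}

\subsection{Tower Averaging}
\begin{lemma}\label{average}
For each $q\in\N$ there is $\varphi_q\in\cP$ such that
$$
M(\varphi_q)\le\frac1q,\qquad \lim_{k\to\infty}\varphi_q(\rho_k)=1,\qquad \varphi_q(\rho_k)\ge1-\frac2q\ \text{ for all }k.
$$
\end{lemma}
\begin{proof}
We choose $c_1,\ldots,c_q$ in turn from Lemma \ref{single}, all with this value of $q$. Each set
$$
E_j=\{k:\ c_j(\rho_k)<1-1/q\}
$$
is finite, since $c_j(\rho_k)\to1$. When choosing $c_j$, take $h\ge q|\rho_k|$ for all $k\in E_1\cup\cdots\cup E_{j-1}$. Then $c_j(\rho_k)\ge1-1/q$ for these $k$, so $E_1,\ldots,E_q$ are pairwise disjoint.

Let $\varphi_q=(c_1+\cdots+c_q)/q$. The first two properties are inherited from the $c_j$. For each $k$, all but at most one of the numbers $1-c_j(\rho_k)$ are at most $1/q$, and the remaining one is at most $1$. Their average is therefore at most $2/q$.
\end{proof}

\subsection{The Product and Its Transformation}
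Define
$$
\varphi(n)=\prod_{j=1}^{\infty}\varphi_{2^j}(n).
$$
The partial products decrease and belong to $\cP$, so $\varphi\in\cP$. For every $j$ we have $\varphi\le\varphi_{2^j}$, and hence $M(\varphi)\le2^{-j}$. Moreover,
$$
1-\varphi(\rho_k)\le\sum_{j=1}^{\infty}\bigl(1-\varphi_{2^j}(\rho_k)\bigr),
$$
where the $j$th term is at most $2^{1-j}$ and tends to $0$ as $k\to\infty$. Consequently,
\begin{equation}\label{key}
M(\varphi)=0\qquad\text{and}\qquad\lim_{k\to\infty}\varphi(\rho_k)=1.
\end{equation}

All that remains is the standard Gaussian argument. Let $\xi_j$, $j\in\Z$, be the coordinates on $\Omega=\mathbb{R}^{\Z}$. Since $\varphi\in\cP$, Kolmogorov's extension theorem gives a unique centered Gaussian measure $\nu$ on $\Omega$ with $\int\xi_j\xi_l\,d\nu=\varphi(j-l)$. The shift $T$, defined by $\xi_j\circ T=\xi_{j+1}$, is invertible and preserves $\nu$. The space $\Omega$ is Polish and $\xi_0$ is standard normal, so the completion of $(\Omega,\nu)$ is a nonatomic Lebesgue space.

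From now on, norms and inner products are those of $L^2(\nu)$. Let $L$ be the space of finite real linear combinations of the $\xi_j$. Each $u\in L$ is a centered Gaussian variable, so
\begin{equation}\label{char}
\int e^{iu}\,d\nu=e^{-\|u\|^2/2}.
\end{equation}
The functions $e^{iu}$, $u\in L$, span a dense subspace of $L^2(\nu)$. Indeed, suppose $f$ is orthogonal to all of them. Then every finite dimensional marginal of the measure $f\,d\nu$ has zero Fourier transform. Hence $f$ integrates to zero over every cylinder set, and $f=0$.

\section{Verifying Rigidity}\label{rigidity}
Note that $\|\xi_{j+n}-\xi_j\|^2=2-2\varphi(n)$. For $u=\sum_ja_j\xi_j\in L$, this gives
$$
\|e^{iu}\circ T^{\rho_k}-e^{iu}\|\le\|u\circ T^{\rho_k}-u\|\le\sqrt{2-2\varphi(\rho_k)}\,\sum_j|a_j|,
$$
which tends to $0$ by \eqref{key}. The functions $f$ with $\|f\circ T^{\rho_k}-f\|\to0$ form a closed subspace of $L^2(\nu)$, so by density they are all of $L^2(\nu)$. Taking $f$ to be an indicator shows that $T$ is rigid on $\rho_k$.

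\section{Weak Mixing}\label{mixing}
For $f,g\in L^2(\nu)$, put
$$
\Delta_{f,g}(n)=\langle f\circ T^n,g\rangle-\langle f,1\rangle\langle1,g\rangle .
$$
First let $f=e^{iu}$ and $g=e^{iv}$, where $u=\sum_ja_j\xi_j$ and $v=\sum_lb_l\xi_l$ belong to $L$. We use \eqref{char} and the fact that $e^{-t}$ is $1$-Lipschitz for $t\ge0$:
\begin{align*}
|\Delta_{f,g}(n)|&=\bigl|e^{-\|u\circ T^n-v\|^2/2}-e^{-(\|u\|^2+\|v\|^2)/2}\bigr|\\
&\le|\langle u\circ T^n,v\rangle|\le\sum_{j,l}|a_jb_l|\,\varphi(n+j-l).
\end{align*}
The last sum is finite, so \eqref{key} gives $M(|\Delta_{f,g}|)=0$. Now $\Delta_{f,g}(n)$ is sesquilinear in $(f,g)$ and is bounded by $2\|f\|\|g\|$ uniformly in $n$. By density, $M(|\Delta_{f,g}|)=0$ for all $f,g\in L^2(\nu)$. For indicators, this is the definition of weak mixing.

\section{Rigid Weak Mixing Theorem}
\begin{proof}[Proof of Theorem \ref{main0}]
The shift $T$ built in Section 2 is an invertible measure preserving transformation of a nonatomic Lebesgue space. It is rigid on $\rho_k$ by Section \ref{rigidity}, and weak mixing by Section \ref{mixing}.
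\end{proof}

Since ergodicity was used only through Lemma \ref{tower}, the same proof applies more widely. The next statement can also be derived from the spectral criteria of \cite{BGM21}.

\begin{corollary}\label{order}
Let $R$ be an invertible measure preserving transformation of a Lebesgue probability space, and suppose no positive power of $R$ equals the identity almost everywhere. Then every rigidity sequence of $R$ is a rigidity sequence of a weak mixing transformation of a nonatomic Lebesgue space.
\end{corollary}
\begin{proof}
It suffices to find towers of every height $H$. Since $R^{H!}$ is not the identity, the points $x$ with $R^jx\ne x$ for $0<j<H$ form a set of positive measure. As $D$ runs through a countable algebra of measurable sets which separates points, the sets $B=D\setminus\bigcup_{0<j<H}R^{-j}D$ cover these points. One such $B$ has positive measure, and $R^jB\cap B=\emptyset$ for $0<j<H$.
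\end{proof}

In particular, we recover the criterion of Badea and Grivaux \cite{BG20}. It includes the case of an irrational rotation, as well as the sequences $\rho_k=b^k$ for integers $b\ge2$.

\begin{corollary}
Suppose $\rho_k\to\infty$, and $z^{\rho_k}\to1$ for infinitely many points $z$ of the unit circle $\mathbb{T}$. Then some weak mixing transformation of a nonatomic Lebesgue space is rigid on $\rho_k$.
\end{corollary}
\begin{proof}
Let $z_1,z_2,\ldots$ be distinct points with this property. Rotation of $\mathbb{T}^{\N}$ by $(z_1,z_2,\ldots)$ preserves Haar measure and is rigid on $\rho_k$. No positive power of it is the identity, because $z^p=1$ has only $p$ solutions. Apply Corollary \ref{order}.
\end{proof}

\end{document}
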